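\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{runexa}{Running example part}

\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\id}{\mathit{id}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ld}{\backslash}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Complexity and Axiomatization of the Time Warp Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residuated lattices, Time warps, Equational theories, Computational complexity, Finite bases, Graded modalities}

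\begin{abstract}
The join-preserving maps on $\om^+=\om\cup\{\om\}$, known as time warps, form an involutive residuated lattice. Van Gool, Guatto, Metcalfe, and Santschi proved that its equational theory is decidable, and left open both the complexity of this theory and its axiomatization. We settle these two problems. The theory is co-NP-complete: an equation of length $n$ that fails has a counterexample described by numbers no larger than $2n+1$. It is also finitely based, by five equations in two variables relative to distributive involutive residuated lattices. As a consequence, the variety generated by the time warp algebra has no non-trivial finite member. We also show that the co-NP bound survives the addition of ultimately periodic constants, and that the quasi-equational theory is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

A type system with \emph{graded modalities} attaches to each type $A$ a family of types $\Box_fA$, and a type checker for such a system must be able to compare the gradings $f$. In Guatto's calculus for recursion~\cite{Gua18}, the gradings are \emph{time warps}: maps on $\om^+=\om\cup\{\om\}$ that preserve arbitrary joins. They record the rate at which data becomes available, a value of type $\Box_fA$ offering at step $n$ what a value of type $A$ offers at step $f(n)$.

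Under pointwise meet and join and composition, the time warps form a distributive residuated lattice whose unit $\e$ is the identity map. Residuation into the predecessor map $\p$ is an involution $'$ (see~\cite{EGHK18,San20}), and the resulting involutive residuated lattice $\W$ is the \emph{time warp algebra}. Van Gool, Guatto, Metcalfe, and Santschi~\cite[Theorem~3.12]{GGMS24}, building on their earlier paper~\cite{GGMS21}, proved that the equational theory of $\W$ is decidable. Their algorithm distributes a term into a lattice normal form, saturates a set of sample points, and passes the resulting constraints to an SMT solver; each of the first two steps can cause an exponential increase in size. They observe that the problem is co-NP-hard, and leave open its exact complexity, an axiomatization of the theory, and the question of whether the variety generated by $\W$ has a non-trivial finite member~\cite[Sections~2 and~5]{GGMS24}. We are not aware of later progress on any of these.

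In this paper, we answer all three questions. We prove that the equational theory of $\W$ is co-NP-complete, and that, writing $x\oplus y$ for $(y'x')'$ and $\p$ for $\e'$, it is axiomatized relative to distributive involutive residuated lattices by
\begin{align}
\p&\le\e,\tag{T1}\label{T1}\\
\e&\le\p(\e\oplus\e),\tag{T2}\label{T2}\\
\e&\le x\vee x',\tag{T3}\label{T3}\\
\e\oplus\p x&\le x\vee(\e\oplus y),\tag{T4}\label{T4}\\
\e&\le x'(\e\oplus x)\vee(y\oplus x).\tag{T5}\label{T5}
\end{align}
The first two of these were already noted in~\cite{GGMS24}. It follows that the members of the variety that satisfy $\p\approx\e$ are exactly the lattice-ordered groups ($\ell$-groups), and hence that all its finite members are trivial.

The complexity bound comes from treating $\oplus$ as a primitive operation and adding to the time scale a single point that stands for `all large finite times'. The value of a term at a point can then be found by evaluating each subterm at most once. For the axiomatization, we let an arbitrary model of the axioms act on a chain, make this chain discrete, and apply the same evaluation procedure there.

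Both arguments have antecedents in the theory of $\ell$-groups. Recording a counterexample by finitely many points goes back to Holland and McCleary~\cite{HM79} and is the method of~\cite{GGMS24}. Co-NP-completeness was proved for $\ell$-groups by Galatos and Metcalfe~\cite{GM16}, and holds also for distributive $\ell$-monoids~\cite{CGMS22}, the variety generated by the involution-free reduct of $\W$. Our action on a chain is modelled on the representation theorems of Holland~\cite{Hol63} and of Anderson and Edwards~\cite{AE84}; see~\cite{BKLT16} for related methods in residuated lattices. The idea of making such a chain discrete with copies of $\mathbb Z$ is due to Galatos and Gallardo~\cite{GG24}, who used it to obtain generation and decidability results for distributive $\ell$-pregroups (see~\cite{GS26} for recent developments). Those results do not cover $\W$: in an $\ell$-pregroup, $\oplus$ coincides with multiplication, and there is no counterpart to a time warp that sends a positive finite time to $0$ or $\om$.

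\subsection*{Overview of the paper}
Section~\ref{sec:warps} defines warps over an arbitrary discrete scale and gives the rules for evaluating them. Section~\ref{sec:traces} compresses a counterexample over any scale into a small one in $\W$ (Theorem~\ref{thm:small}) and determines the complexity (Theorem~\ref{thm:conp}). Section~\ref{sec:axioms} proves that the axioms are complete (Theorem~\ref{thm:basis}) and deals with finite members (Corollary~\ref{cor:finite}). Section~\ref{sec:concluding} considers additional constants and quasi-equations.

\section{Warps over a Scale}\label{sec:warps}

In this section, we fix our algebraic conventions and define an algebra $\W(D)$ for every discrete chain $D$ of a suitable kind. Only $D=\om$ is needed for the complexity bound; the general case is used for the axiomatization.

An \emph{involutive residuated lattice} is an algebra $\A=\langle A,\wedge,\vee,\cdot,{}',\e\rangle$ consisting of a lattice, a monoid, and an order-reversing map $'$ with $a''=a$, such that, for $a\oplus b:=(b'a')'$,
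\[
b\le a'\oplus c\iff ab\le c\iff a\le c\oplus b'.
\]
It is \emph{distributive} if its lattice is. The residuals are $a\ld c=a'\oplus c$ and $c/b=c\oplus b'$. We put $\p:=\e'$ and let multiplication bind more tightly than the other binary operations. Then $\langle A,\oplus,\p\rangle$ is a monoid, multiplication distributes over joins, and $\oplus$ distributes over meets. We use without comment the inequalities
\[
aa'\le\p,\qquad a'(a\oplus b)\le b,\qquad (a\oplus b)b'\le a,\qquad
(a\oplus b)c\le a\oplus bc,\qquad a(b\oplus c)\le ab\oplus c.
\]
The first three are instances of residuation, and the last two follow from $a'(a\oplus b)c\le bc$ and $a(b\oplus c)c'\le ab$.

Terms may contain the derived symbols $\ld$, $/$, $\oplus$, and $\p$. The \emph{length} of a term or equation is its number of occurrences of variables and constants. A term is \emph{normal} if it is built using $\wedge,\vee,\cdot,\oplus$ from \emph{leaves} of the form $x$, $x'$, $\e$, or $\p$, where $x$ is a variable. Eliminating residuals and pushing $'$ inwards turns any term, in polynomial time, into an equivalent normal term of the same length. An equation $s\approx t$ holds under a valuation if, and only if, $\e\le s\ld t$ and $\e\le t\ld s$ do. So an equation of length $n$ is equivalent to two inequations $\e\le u$ with $u$ normal of length $n$.

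A \emph{scale} is a chain $D$ with a least element $0$ in which every $n$ has an upper cover $n+1$ and every $n\ne0$ has a lower cover $n-1$. We write $P:=D\setminus\{0\}$, adjoin two new elements $\la<\infty$ above $D$, and set $\la\pm1:=\la$. A statement about $n\in P$ holds \emph{eventually} if it holds for all sufficiently large $n\in P$.

A map $f\colon P\to D\cup\{\infty\}$ is \emph{divergent} if its image is an unbounded subset of $D$. It is \emph{tame} if it is order-preserving and either eventually constant or divergent. We extend a tame map to $D\cup\{\la,\infty\}$ by setting $f(0):=0$ and
\[
(f(\la),f(\infty)):=
\begin{cases}
(c,c)&\text{if $f$ is eventually constant with value $c$;}\\
(\la,\infty)&\text{if $f$ is divergent.}
\end{cases}
\]
Thus $f(\la)$ distinguishes a map that approaches $\infty$ from one that reaches it, a distinction made in~\cite{GGMS24} by the operation `last'. We also define
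\[
f^\sharp(u):=f(u+1)\ \text{ for }u\ne\infty,\qquad f^\sharp(\infty):=\infty.
\]
Both $f$ and $f^\sharp$ are order-preserving on $D\cup\{\la,\infty\}$.

\begin{lem}\label{lem:rules}
For tame maps $f$ and $g$, the following formulas, with $k\in P$, define tame maps:
\begin{align*}
(f\wedge g)(k)&=\min(f(k),g(k)),&(fg)(k)&=f(g(k)),&\id(k)&=k,\\
(f\vee g)(k)&=\max(f(k),g(k)),&(f\oplus g)(k)&=f^\sharp(g(k)),&\p(k)&=k-1.
\end{align*}
Moreover, the same formulas hold for $k=\la$.
\end{lem}
\begin{proof}
All six maps are order-preserving, and $\id$ and $\p$ are divergent. If $f(\la)<g(\la)$, then eventually $f(n)<g(n)$, and symmetrically. If $f(\la)=g(\la)$, then either $f$ and $g$ eventually agree, or both are divergent, in which case so are $f\wedge g$ and $f\vee g$. This settles the lattice operations.

If $g$ is eventually constant with value $c$, then $fg$ and $f\oplus g$ are eventually constant with values $f(c)$ and $f^\sharp(c)$. If $g$ is divergent, then $g(n)$ and $g(n)+1$ stay in $D$ and eventually exceed any given member of $D$. So $fg$ and $f\oplus g$ are divergent if $f$ is, and otherwise have the same eventual value as $f$. Their value at $\la$ is therefore $f(\la)=f^\sharp(\la)$.
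\end{proof}

Two maps $f,g\colon P\to D\cup\{\infty\}$ are \emph{dual} if
\begin{equation}\label{eq:dual}
m\le g(n)\iff f(m)<n\qquad\text{for all }m,n\in P.
\end{equation}
Negating both sides shows that this relation is symmetric. An element of $D\cup\{\infty\}$ is determined by the set of members of $P$ less than or equal to it. So $f$ has at most one dual, denoted by $f^\star$, and~\eqref{eq:dual} forces $g$, and by symmetry $f$, to be order-preserving. A \emph{warp} over $D$ is a tame map that has a tame dual.

\begin{lem}\label{lem:closed}
The warps over $D$ include $\id$ and $\p$ and are closed under $\wedge$, $\vee$, composition, $\oplus$, and $^\star$. They satisfy
\[
f^{\star\star}=f,\qquad \id^\star=\p,\qquad (f\wedge g)^\star=f^\star\vee g^\star,\qquad (fg)^\star=g^\star\oplus f^\star.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rules} and the symmetry of duality, it suffices to verify the displayed identities. Only the last is not immediate from~\eqref{eq:dual}. For $m,n\in P$,
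\begin{align*}
f(g(m))<n
&\iff f(l)<n\text{ for all $l\in P$ with }l\le g(m)\\
&\iff m\le g^\star(l)\text{ for all $l\in P$ with }l>f^\star(n)\\
&\iff m\le(g^\star)^\sharp(f^\star(n)).
\end{align*}
The first step uses the tameness of $f$ when $g(m)=\infty$, and the second is contraposition together with~\eqref{eq:dual}.
\end{proof}

Let $\W(D)$ be the algebra of warps over $D$, with $'$ interpreted as $^\star$ and $\e$ as $\id$. By Lemma~\ref{lem:closed}, its derived operations $\oplus$ and $\p$ are those of Lemma~\ref{lem:rules}. For $D=\om$, identify $\infty$ with the top element of $\om^+$. Every order-preserving map $P\to\om^+$ is tame, and the extensions of these maps to $\om^+$ are exactly the time warps. The involution of $\W$ sends a time warp $f$ to the time warp $g$ that satisfies~\eqref{eq:dual}; see~\cite[Proposition~2.7 and Section~5]{GGMS24}. Hence $\W(\om)=\W$.

For warps $f,g$ and $k\in P$, we obtain from~\eqref{eq:dual} and the formula for $f\ld g=f^\star\oplus g$ that
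\begin{equation}\label{eq:truth}
k\le f^\star(k)\iff k\not\le f(k),\qquad\qquad k\le(f\ld g)(k)\iff f(k)\le g(k).
\end{equation}
We also need the following variant of~\cite[Proposition~2.7]{GGMS24}, which treats $\la$ in the same way as the members of $P$.

\begin{lem}\label{lem:star}
For any warp $f$ over $D$, $k\in P\cup\{\la\}$, and $c\in D$,
\begin{align*}
f^\star(k)=c&\iff f(c)<k\le f(c+1),\\
f^\star(k)=\infty&\iff f(\la)<k,\\
f^\star(k)=\la&\iff k=f(\la)=\la.
\end{align*}
\end{lem}
\begin{proof}
For $k\in P$, the first two equivalences follow from~\eqref{eq:dual} and tameness, and both sides of the third are false. Now let $k=\la$. Then $f^\star(\la)=c$ means that eventually $f(c)<n\le f(c+1)$, that is, $f(c)\in D$ and $f(c+1)=\infty$. This gives the first equivalence. Similarly, $f^\star(\la)=\infty$ means that eventually $f(\la)<n$, that is, $f(\la)<\la$. Applied to $f^\star$, this shows that $f^\star(\la)<\la$ if, and only if, $f(\la)=\infty$. The third equivalence follows by exclusion.
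\end{proof}

\section{Complexity via Traces}\label{sec:traces}

In this section, we show that a counterexample depends on only linearly many points, and then discard all the others. Fix a scale $D$ and a valuation $h$ in $\W(D)$, and write $\sem t_h$ for the warp denoted by a term $t$.

A \emph{call} is a pair $(t,k)$ with $t$ a normal term and $k\in P\cup\{\la\}$. Its \emph{argument} is $k$ and its \emph{value} is $\sem t_h(k)$. A call of a leaf has no children, and the \emph{children} of the other calls are as follows, where $c$ is the value of $(t,k)$:
\begin{itemize}
\item $(s\wedge t,k)$ and $(s\vee t,k)$ have the children $(s,k)$ and $(t,k)$;
\item $(st,k)$ has the first child $(t,k)$ and, if $c\ne0$, the second child $(s,\min(c,\la))$;
\item $(s\oplus t,k)$ has the first child $(t,k)$ and, if $c\ne\infty$, the second child $(s,c+1)$.
\end{itemize}
The \emph{trace} of a call is the tree of its descendants. It contains at most one call for each occurrence of a subterm.

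By Lemma~\ref{lem:rules}, the value of a call is determined by the values of its children. For a meet or join, it is their minimum or maximum. For $st$ and $s\oplus t$, it is the value of the last child, with one exception: if the children of a product have the values $\infty$ and $\la$, in this order, then the value is $\infty$. In particular, every value in a trace that belongs to $D$ is the value of a call of a leaf in that trace.

\begin{runexa}
Let $D=\om$ and $t=x(\e\oplus x')$, and let $h(x)$ be the map $n\mapsto\min(n,100)$. The first child of $(t,1000)$ is $(\e\oplus x',1000)$. Its only child is $(x',1000)$, and both have the value $\infty$. The second child of $(t,1000)$ is therefore $(x,\la)$, with value $100$. So $\sem t_h(1000)=100$, and $\e\le t$ fails in $\W$.
\end{runexa}

Call a time warp \emph{$N$-small} if it maps $\{1,\dots,N\}$ into $\{0,\dots,N,\infty\}$ and, on the integers greater than $N$, is either the identity or constant with a value in $\{0,\dots,N,\infty\}$.

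\begin{prop}\label{prop:compress}
Let $t$ be a normal term of length $n$ such that $\W(D)\not\models\e\le t$ for some scale $D$. Then there exist $N\le2n+1$, a valuation $\tilde h$ in $\W$ whose values are $N$-small, and $j\in\{1,\dots,N\}$ such that $\sem t_{\tilde h}(j)<j$.
\end{prop}
\begin{proof}
Choose $h$ and $k\in P$ with $\sem t_h(k)<k$, and consider the trace of $(t,k)$. Let $S$ consist of $0$, $k$, and the elements $c$ and $c+1$ for each value $c\in D$ in the trace. There are at most $n$ such values, so $N:=|S|-1\le2n+1$. All arguments and values in the trace belong to $\hat S:=S\cup\{\la,\infty\}$. Define
\[
\rho(u):=|\{m\in S\mid 0<m\le u\}|\ \text{ for }u\in D,\qquad\rho(\la):=\la,\qquad\rho(\infty):=\infty.
\]
Then $\rho$ is order-preserving, maps $S$ bijectively onto $\{0,\dots,N\}$, and satisfies $\rho(c+1)=\rho(c)+1$ for each value $c\ne\infty$ in the trace. Moreover, for every $u\in D\cup\{\la,\infty\}$,
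\begin{equation}\label{eq:strict}
u<m\text{ and }m\in\hat S\implies\rho(u)<\rho(m).
\end{equation}

Given a warp $f$ over $D$, put $\tilde f(\rho(m)):=\rho(f(m))$ for $m\in S$. For integers $i>N$, put $\tilde f(i):=i$ if $f$ is divergent, and $\tilde f(i):=\rho(f(\la))$ otherwise. The map $\tilde f$ is order-preserving, since $f$ does not take the value $\infty$ on $S$ in the first case, and is bounded by $f(\la)$ in the second. So $\tilde f$ is an $N$-small time warp, and
\begin{equation}\label{eq:commute}
\tilde f(\rho(m))=\rho(f(m))\qquad\text{for all }m\in S\cup\{\la\}.
\end{equation}

Let $\tilde h(x):=\widetilde{h(x)}$. We prove by induction on $s$ that, if $(s,m)$ is a call in the trace with value $c$, then $\sem s_{\tilde h}(\rho(m))=\rho(c)$. This is clear for $s=\e$. For $s=\p$, we have $m=c+1$ and hence $\rho(m)=\rho(c)+1$. For $s=x$, it is~\eqref{eq:commute}. For $s=x'$, let $f:=h(x)$ and apply Lemma~\ref{lem:star} first to $f$ and then to $\tilde f$:
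\begin{itemize}
\item If $c\in D$, then $f(c)<m\le f(c+1)$. Since $c,c+1\in S$, we obtain from~\eqref{eq:strict} and~\eqref{eq:commute} that $\tilde f(\rho(c))<\rho(m)\le\tilde f(\rho(c)+1)$. So $\tilde f^\star(\rho(m))=\rho(c)$.
\item If $c=\infty$, then $f(\la)<m$. In the same way $\tilde f(\la)<\rho(m)$, so $\tilde f^\star(\rho(m))=\infty$.
\item If $c=\la$, then $m=f(\la)=\la$. So $\tilde f(\la)=\la$ and $\tilde f^\star(\la)=\la$.
\end{itemize}
Suppose now that $s$ is not a leaf. On $\hat S$, the map $\rho$ is an order embedding that fixes $0$, $\la$, and $\infty$, and it commutes with taking the successor of a value. By the induction hypothesis, the children of $(s,\rho(m))$ under $\tilde h$ are therefore obtained from those of $(s,m)$ by applying $\rho$ to arguments and values. The rule that computes the value of a call from those of its children also commutes with $\rho$, which completes the induction.

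Finally, $j:=\rho(k)$ satisfies $\sem t_{\tilde h}(j)=\rho(\sem t_h(k))<j$, by~\eqref{eq:strict}.
\end{proof}

\begin{runexa}
For the trace above, $S=\{0,100,101,1000\}$ and $N=3$. The time warp $\tilde h(x)$ sends every positive integer to $1$, and $\sem t_{\tilde h}(3)=1$.
\end{runexa}

Taking $D=\om$ and using the second equivalence in~\eqref{eq:truth}, we obtain a quantitative form of~\cite[Theorem~3.11]{GGMS24}, which states that counterexamples can be found among time warps that are eventually constant or eventually translations.

\begin{thm}\label{thm:small}
If an equation of length $n$ fails in $\W$, then, for some $N\le2n+1$, its two sides differ at a point of $\{1,\dots,N\}$ under a valuation whose values are $N$-small.
\end{thm}

The bound is optimal up to a constant factor, since the two sides of $\p^n\approx\p^{n+1}$ first differ at $n+1$. We can now determine the complexity of the theory.

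\begin{thm}\label{thm:conp}
The equational theory of $\W$ is co-NP-complete. The same holds for its restriction to equations in one variable.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:compress}, the failure of $\e\le t$, for $t$ normal of length $n$, has a certificate of polynomial size: numbers $j\le N\le2n+1$ and an $N$-small time warp for each variable of $t$. To check it, we compute the trace of $(t,j)$, using Lemma~\ref{lem:star} for the leaves $x'$. If $f$ is $N$-small and $f(c)<m\le f(c+1)$ with $c$ finite, then $c\le N$ or $c=m-1$. So a finite value of a leaf is either at most $N$, or at most its argument, which is then finite. Since each occurrence of $\oplus$ adds $1$ at most once, every integer in the trace is at most $N+n$. The trace has at most $2n-1$ calls and can therefore be computed in polynomial time.

For hardness, let $\varphi(z_1,\dots,z_r)$ be a propositional formula, read as a term in $\wedge$, $\vee$, and $'$, and let $t_i:=\p^i\,x\,(\e\oplus\e)^i$. For $k\in P$, the assignment to each time warp $g$ of the truth value of $k\le g(k)$ takes $\wedge$, $\vee$, $^\star$ to conjunction, disjunction, negation, by~\eqref{eq:truth}. When $x$ denotes $f$, the term $t_i$ is true at $k$ if, and only if, $k+i\le f(k+i)$. Any choice of values $f(m)\in\{m-1,m\}$ for $m\in P$ defines a time warp, so every truth assignment arises in this way. Hence $\varphi$ is a tautology if, and only if, $\W\models\e\le\varphi(t_1,\dots,t_r)$.
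\end{proof}

\section{Axiomatization via Actions}\label{sec:axioms}

In this section, we prove that \eqref{T1}--\eqref{T5} axiomatize the variety generated by $\W$. Soundness is a direct calculation.

\begin{prop}\label{prop:sound}
The algebra $\W$ satisfies \eqref{T1}--\eqref{T5}.
\end{prop}
\begin{proof}
Let $f,g$ be time warps and $k\in P$. We have $\p(k)\le k$ and $(\id\oplus\id)(k)=k+1$, which give \eqref{T1} and \eqref{T2}, while \eqref{T3} follows from~\eqref{eq:truth}. The value $(\id\oplus\p f)(k)$ equals $f(k)$ unless $f(k)=0$, when it equals $1\le(\id\oplus g)(k)$. This gives \eqref{T4}. For \eqref{T5}, if $f(k)=\infty$, then $(g\oplus f)(k)=\infty$. Otherwise $(f^\star(\id\oplus f))(k)=f^\star(f(k)+1)\ge k$, by~\eqref{eq:dual}.
\end{proof}

For the following five lemmas, fix a distributive involutive residuated lattice $\A$ satisfying \eqref{T1}--\eqref{T5} and an element $d\in A$ with $\e\not\le d$. Our aim is to reproduce this failure in some $\W(D)$. We begin by constructing a chain on which $\A$ acts.

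\begin{lem}\label{lem:filter}
There exists a prime lattice filter $F$ of $\A$ that is closed under multiplication and satisfies $\e\in F$ and $d\notin F$.
\end{lem}
\begin{proof}
By Zorn's lemma, there is a lattice ideal $I$ that is maximal among those containing $d$ but not $\e$. It is prime, by distributivity, so $F:=A\setminus I$ is a prime filter. Let $a,b\in F$. By maximality, there exists $i\in I$ with $\e\le a\vee i$ and $\e\le b\vee i$. Then
\[
\e=\bigl((a\wedge\e)\vee(i\wedge\e)\bigr)\bigl((b\wedge\e)\vee(i\wedge\e)\bigr)\le ab\vee i,
\]
so $ab\in F$.
\end{proof}

Write $a\preceq b$ if $ar\le b$ for some $r\in F$, or equivalently, if $a'\oplus b\in F$. This is a preorder extending $\le$. Let $\Omega$ be the associated poset and $[a]$ the class of $a$. If $ar\le b$, then $car\le cb$ and $(c\oplus a)r\le c\oplus ar\le c\oplus b$. We may therefore define
\[
c[a]:=[ca]\qquad\text{and}\qquad c\oplus[a]:=[c\oplus a].
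\]
These are actions of the monoids $\langle A,\cdot,\e\rangle$ and $\langle A,\oplus,\p\rangle$ on $\Omega$, order-preserving in both arguments. For $u\in\Omega$, put
\[
u^-:=\p u\qquad\text{and}\qquad u^+:=\e\oplus u.
\]
We denote the least and greatest elements of $\Omega$ by $0$ and $\infty$ \emph{if they exist}; thus $u\ne\infty$ means that $u$ is not a greatest element, and similarly for $u\ne0$.

\begin{lem}\label{lem:chain}
The poset $\Omega$ is a chain in which $[d]<[\e]$, and $a\mapsto[a]$ is a lattice homomorphism. Moreover, for all $a\in A$ and $u,v\in\Omega$:
\begin{enumerate}
\item $au\le v\iff u\le a'\oplus v$; in particular, $a0=0$ and $a\oplus\infty=\infty$.
\item $u^-\le u\le u^+$, and $v<u$ implies $v\le u^-$ and $v^+\le u$.
\item $(u^+)^-=u$, and $(u^-)^+=u$ if $u\ne0$.
\item $a\oplus u=au^+$ if $u\ne\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u=[b]$ and $v=[c]$. Part (a) holds because $abr\le c$ is equivalent to $br\le a'\oplus c$. By \eqref{T1}, $\p u\le u=\p\oplus u\le\e\oplus u$. Suppose that $u\not\le v$. Then $b'\oplus c\notin F$, so $r:=c'b=(b'\oplus c)'\in F$, by \eqref{T3}. Since $cr\le\p b$ and $(\e\oplus c)r\le b$, we get $v\le u^-\le u$ and $v^+\le u$. This proves (b) and shows that $\Omega$ is a chain. As $\e'\oplus d=d\notin F$, we have $[d]<[\e]$. If $br\le c$ with $r\in F$, then $b(r\wedge\e)\le b\wedge c$ and $(b\vee c)(r\wedge\e)\le c$, so $[b\wedge c]=[b]$ and $[b\vee c]=[c]$. Hence meets and joins are preserved.

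(c) By \eqref{T2}, $b\le\p(\e\oplus\e)b\le\p(\e\oplus b)\le b$, so $(u^+)^-=u$. By (a), $u\le(u^-)^+$. If there exists $v<u$, then \eqref{T4} and (b) give $(u^-)^+\le\max(u,v^+)=u$.

(d) Choose $v=[c]>u$. Then $c'\oplus b\notin F$, so $r:=b'(\e\oplus b)\in F$, by \eqref{T5}. Now $(a\oplus b)r\le a(\e\oplus b)\le a\oplus b$, so $[a\oplus b]=[a(\e\oplus b)]$.
\end{proof}

Call $u\in\Omega$ \emph{inner} if $u\ne0$ and $u\ne\infty$, and \emph{stationary} if it is inner and $u^-=u$. By Lemma~\ref{lem:chain}(c), an inner point $u$ is stationary if, and only if, $u^+=u$. Stationary points are the obstacle to viewing $\Omega$ as a scale. The next lemma shows that they can be reached only from other stationary points, and only in an invertible way.

\begin{lem}\label{lem:inner}
Let $a,b\in A$.
\begin{enumerate}
\item The point $[\e]$ is inner, and so is $u^+$ for every $u\ne\infty$.
\item For inner points $u$ and $v$,
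\begin{gather*}
au=a\oplus u^-,\qquad(a\oplus b)u=a\oplus bu,\qquad u\le a'v\iff au\le v^-,\\
(a\wedge b)u=\min(au,bu),\qquad(a\vee b)u=\max(au,bu).
\end{gather*}
\item If $u$ is inner and $au$ is stationary, then $u$ is stationary and $a'(au)=u$.
\item Suppose that $\infty$ exists. If $a'v=\infty$ for some inner $v$, then $a\infty\ne\infty$. If $a\infty\ne\infty$, then $a\infty$ is not stationary, and $a\infty=au$ for some inner $u$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:chain} throughout.

(a) We have $[\e]\ne0$, since $[d]<[\e]$. If $[\e]=\infty$, then $[\p]=\infty^-=(\infty^+)^-=\infty$, and so $[d]=d\oplus[\p]=\infty$, a contradiction. Now let $u\ne\infty$. If $u^+=\infty=\infty^+$, then applying $^-$ gives $u=\infty$. If $u^+=0$, then $u=0$, and, writing $u=[c]=c[\e]$, we get $[\e]\le c'\oplus u=c'u^+=c'0=0$. Both are impossible.

(b) Since $u^-\ne\infty$ and $u\ne0$, we have $a\oplus u^-=a(u^-)^+=au$. The formulas for $\oplus$ and $\wedge$ follow, because $\oplus$ is associative and distributes over meets. The formula for $\vee$ holds because multiplication distributes over joins. Finally, $u\le a'v=a'\oplus v^-$ is equivalent to $au\le v^-$.

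(c) Let $v:=au$. By (b), $au\le v^-$ gives $u\le a'v$, and $v\le au$ gives $a'v\le u^-$. So $u\le a'v\le u^-\le u$.

(d) If $a'\oplus v^-=a'v=\infty$, then $a\infty\le v^-<\infty$. For the second claim, let $v:=a\infty\ne\infty$. If $v=0$, take $u:=[\e]$. Otherwise $v$ is inner, and we put $w:=a'v$.

Suppose that $w=\infty$. Then $(aa')v=v$, and $aa'\le\p$ shows that $v$ is stationary. By (c), $(aa')'v=v$. But $(aa')'v=(a\oplus a')v=a\oplus w=\infty$, by (b), a contradiction.

So $w\ne\infty$, and $u:=w^+$ is inner. From $a'v\le w$ we get $v\le a\oplus w=au\le a\infty=v$. If $v$ were stationary, then $w=a'\oplus v^-=a'\oplus v$, which is $\infty$ because $a\infty\le v$. Hence $v$ is not stationary.
\end{proof}

We can now build a scale. Let $E$ be the chain obtained from $\Omega$ by replacing each stationary point $u$ with a copy $\{u\}\times\mathbb Z$ of the integers. Let $\pi\colon E\to\Omega$ be the map collapsing these copies, and $E^\circ$ the preimage of the set of inner points.

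If $u\ne\infty$ is not stationary, then $u^+$ is inner and $(u^+)^-=u$. Hence $u^+\ne u$, the point $u^+$ is not stationary, and it covers $u$, by Lemma~\ref{lem:chain}(b). If $u$ is inner and not stationary, then $u$ covers $u^-$, which is not stationary because $(u^-)^+=u$. Consequently, each $m\in E$ other than $\infty$ has an upper cover $m+1\in E^\circ$, each $n\in E^\circ$ has a lower cover $n-1\in E$, and
\begin{equation}\label{eq:covers}
\pi(m+1)=\pi(m)^+,\qquad\pi(n-1)=\pi(n)^-.
\end{equation}
Let $D$ be $E\setminus\{\infty\}$, with a copy of $\om$ placed below it if $\Omega$ has no least element. Then $D$ is a scale, and $E^\circ$ is a non-empty final segment of $P=D\setminus\{0\}$. If $\Omega$ has a least element, it is the $0$ of $D$; if $\Omega$ has a greatest element, we identify it with the $\infty$ adjoined to $D$.

We say that a warp $f$ over $D$ \emph{lifts} $a\in A$ if, for all $n\in E^\circ$, the values $f(n)$ and $f^\star(n)$ lie in $E$ and
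\[
\pi(f(n))=a\pi(n),\qquad\pi(f^\star(n))=a'\pi(n).
\]

\begin{lem}\label{lem:exists}
Every $a\in A$ is lifted by a warp over $D$.
\end{lem}
\begin{proof}
For $n\in E^\circ$ with $\pi(n)=u$, define
\[
f(n):=\begin{cases}(au,i)&\text{if $au$ is stationary and $n=(u,i)$;}\\ au&\text{if $au$ is not stationary,}\end{cases}
\]
\[
g(n):=\begin{cases}(a'u,i-1)&\text{if $a'u$ is stationary and $n=(u,i)$;}\\ a'u&\text{if $a'u$ is not stationary.}\end{cases}
\]
The cases are exhaustive, by Lemma~\ref{lem:inner}(c). For $n\in P\setminus E^\circ$, put $f(n):=n$ and $g(n):=n-1$. It suffices to show that $f$ and $g$ are dual and tame.

Condition~\eqref{eq:dual} is clear if $m$ or $n$ lies in the added copy of $\om$, since that copy lies below $E$. So let $m,n\in E^\circ$, $u:=\pi(m)$, and $v:=\pi(n)$. By Lemma~\ref{lem:inner}(c), the conditions
\[
\text{`$v$ is stationary and $au=v$'}\qquad\text{and}\qquad\text{`$u$ is stationary and $a'v=u$'}
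\]
are equivalent. If they hold, then $m=(u,i)$ and $n=(v,j)$ for some $i,j\in\mathbb Z$, and both sides of~\eqref{eq:dual} say that $i<j$. If they fail, then
\[
m\le g(n)\iff u\le a'v\iff au\le v^-\iff au<v\iff f(m)<n.
\]
Here the first and last steps use that $\pi$ is one-to-one over non-stationary points, and the second is Lemma~\ref{lem:inner}(b). The third holds because either $v$ covers $v^-$, or $v^-=v\ne au$.

Being dual, $f$ and $g$ are order-preserving. If $f$ takes the value $\infty$, it is eventually constant. If $g$ takes the value $\infty$, then $\infty\in\Omega$ and $a'v=\infty$ for some inner $v$. By Lemma~\ref{lem:inner}(d), $au$ then equals the non-stationary point $a\infty$ for all inner $u$ from some point on, so $f$ is again eventually constant. If neither map takes the value $\infty$, then $n\le f(g(n)+1)$ for all $n\in P$, by~\eqref{eq:dual}, so $f$ is divergent. Exchanging $f,a$ with $g,a'$ shows that $g$ is tame as well.
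\end{proof}

\begin{lem}\label{lem:subalgebra}
The pairs $(f,a)$ such that $f$ lifts $a$ form a subalgebra of $\W(D)\times\A$.
\end{lem}
\begin{proof}
By~\eqref{eq:covers}, $\id$ lifts $\e$. Closure under the involution is built into the definition, and closure under $\wedge$ and $\vee$ follows from Lemma~\ref{lem:inner}(b). For products, we first show that, if $f$ lifts $a$, then for \emph{all} $m\in E$ the values $f(m)$ and $f^\sharp(m)$ lie in $E$ and
\begin{equation}\label{eq:all}
\pi(f(m))=a\pi(m),\qquad\pi(f^\sharp(m))=a\oplus\pi(m).
\end{equation}
The second equality holds for $m=\infty$ since $a\oplus\infty=\infty$. For $m\ne\infty$, we have $m+1\in E^\circ$ and $\pi(f(m+1))=a\pi(m)^+=a\oplus\pi(m)$, by~\eqref{eq:covers} and Lemma~\ref{lem:chain}(d).

The first equality is clear for $m\in E^\circ$ and for $m=0$, so let $m=\infty\in\Omega$. If $a\infty\ne\infty$, then $f$ is eventually constant with value $a\infty$, by Lemma~\ref{lem:inner}(d), and hence $f(\infty)=a\infty$. Suppose that $a\infty=\infty$ but $f(\infty)\ne\infty$. Choose $n\in E^\circ$ with $n>f(\infty)$. Then $f^\star(n)=\infty$, so $a'\pi(n)=\infty$, contradicting Lemma~\ref{lem:inner}(d). This proves~\eqref{eq:all}.

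Now let $f$ lift $a$ and $g$ lift $b$, and let $n\in E^\circ$. By~\eqref{eq:all}, $\pi(f(g(n)))=a\pi(g(n))=ab\pi(n)$. Since $g^\star$ lifts $b'$, Lemma~\ref{lem:closed}, \eqref{eq:all}, and Lemma~\ref{lem:inner}(b) give
\[
\pi((fg)^\star(n))=\pi\bigl((g^\star)^\sharp(f^\star(n))\bigr)=b'\oplus a'\pi(n)=(b'\oplus a')\pi(n)=(ab)'\pi(n).
\]
So $fg$ lifts $ab$.
\end{proof}

Combining these lemmas with the compression of Section~\ref{sec:traces} yields the axiomatization.

\begin{thm}\label{thm:basis}
The variety generated by $\W$ is the class of distributive involutive residuated lattices that satisfy \eqref{T1}--\eqref{T5}. In particular, the equational theory of $\W$ is finitely based.
\end{thm}
\begin{proof}
One inclusion is Proposition~\ref{prop:sound}. For the other, let $\A$ belong to the stated class. It suffices to show that each inequation $\e\le t$, with $t$ normal, that fails in $\A$ also fails in $\W$. Suppose that $\e\not\le d:=t^{\A}(a_1,\dots,a_r)$, and construct $\Omega$ and $D$ for this $d$. By Lemma~\ref{lem:exists}, each $a_i$ is lifted by a warp $f_i$, and, by Lemma~\ref{lem:subalgebra}, $f:=t^{\W(D)}(f_1,\dots,f_r)$ lifts $d$. Since $[\e]$ is inner, there exists $k\in E^\circ$ with $\pi(k)=[\e]$. Then $\pi(f(k))=[d]<[\e]=\pi(k)$, so $f(k)<k$. Hence $\W(D)\not\models\e\le t$, and $\W\not\models\e\le t$ follows by Proposition~\ref{prop:compress}. The last claim holds because distributive involutive residuated lattices form a finitely based variety.
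\end{proof}

\begin{cor}\label{cor:finite}
The members of the variety generated by $\W$ that satisfy $\p\approx\e$ are exactly the $\ell$-groups, with $'$ as the group inverse. Every finite member of the variety is trivial.
\end{cor}
\begin{proof}
An $\ell$-group is a distributive involutive residuated lattice in which $\p=\e$ and $a\oplus b=ab$. It is well known to satisfy \eqref{T3}, and the other four axioms are immediate.

Conversely, let $\A$ be a member of the variety with $\p=\e$, and suppose that $\e\not\le d:=a'a$ for some $a\in A$. In the corresponding chain $\Omega$, we have $u^-=u=u^+$ for all $u$, so every $u\ne\infty$ is stationary, by Lemma~\ref{lem:inner}(a). If there were a greatest element $\infty=b[\e]$, then $b'\infty$ would be neither $\infty$ nor stationary, by Lemma~\ref{lem:inner}(d). So all points are stationary, and Lemma~\ref{lem:inner}(c) gives $[d]=a'(a[\e])=[\e]$, a contradiction. Hence $\e\le a'a\le\p=\e$ for all $a\in A$, and $\A$ is an $\ell$-group.

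As observed in the proof of~\cite[Proposition~2.4]{GGMS24}, finite members satisfy $\p\approx\e$: by \eqref{T1} we have $\p^{k+1}=\p^k$ for some $k$, and $\p$ has the right inverse $\e\oplus\e$. It remains to recall that finite $\ell$-groups are trivial.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We finish with two extensions of the language that preserve the complexity bound, a limit to what can be decided, and some questions that remain open.

\subsection*{Least and greatest time warps}
The language of~\cite{GGMS21} has constants $\bot$ and $\top=\bot'$. The results of Sections~\ref{sec:traces} and~\ref{sec:axioms} up to Theorem~\ref{thm:basis} hold for this language too, with the extra axiom $\bot\le x$. Indeed, the constant map with value $0$ is a warp over every scale, whose dual is constant on $P$ with value $\infty$. The construction $f\mapsto\tilde f$ sends it to the least time warp, so $\bot$ may be treated as a variable in Proposition~\ref{prop:compress}. It also lifts $\bot\in A$, since $\bot u=[\bot]=0$ and $\top u=\top\oplus u^-=[\top]=\infty$ for inner $u$.

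\subsection*{Fixed computation rates}
Modelling fixed rates, such as $m\mapsto2m$, is named in~\cite{GGMS24} as a reason to extend the language further. Call a time warp $f$ \emph{ultimately periodic} if there are integers $l,q\ge1$ and $r\ge0$ with $f(m+q)=f(m)+r$ for all integers $m\ge l$, where $\infty+r=\infty$. We present it by $l$, $q$, $r$, and the list $f(0),\dots,f(l+q)$, with numbers in binary.

\begin{prop}
Validity in $\W$ of equations that may contain arbitrary ultimately periodic time warps as constants is co-NP-complete.
\end{prop}
\begin{proof}
Hardness follows from Theorem~\ref{thm:conp}. For the upper bound, regard the constants as variables with prescribed values. Describe a failure $\sem t_h(k)<k$ by its trace, labelled with arguments and values, and by a finite table for each variable $x$. The table lists the values of $h(x)$ at $0$, at $\la$, at the argument of each call of $x$, and at $c$ and $c+1$ for each finite value $c$ of a call of $x'$.

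Conversely, suppose that a labelled tree obeys the rules for traces, with its leaves $x$ and $x'$ checked against the tables directly and by Lemma~\ref{lem:star}, respectively. By induction, it is then the trace under every valuation extending the tables. A table extends to a time warp if, and only if, it is an order-preserving function that sends $0$ to $0$ and no integer to $\la$. To see this, fill each gap between listed integers with the preceding value; after the last listed integer, continue with slope $1$ if $\la$ is sent to $\la$, and with the value listed at $\la$ otherwise. The table of a constant $f$ must instead agree with $f$.

Now guess the shape of the tree, which entries are $\la$ or $\infty$, and the relative order of the finite entries. For each finite argument $m$ in the table of a constant $f$, guess also an $i\le l+q$, and require that $m=i+qz$ and that the listed value be $f(i)+rz$, where $z\ge0$ is a new unknown, with $z=0$ if $i<l$. The value $f(\la)$ can be read off from the presentation. The remaining conditions form a system of linear equations and inequalities over the non-negative integers, of polynomial size. Solvability of such systems is in NP~\cite{Pap81}.
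\end{proof}

\subsection*{Reasoning under hypotheses}
The failure of an equation concerns a single point, whereas a hypothesis constrains all points at once. This difference cannot be overcome by any algorithm.

\begin{prop}
The quasi-equational theory of $\W$ is undecidable.
\end{prop}
\begin{proof}
Given a finite set $T$ and non-empty relations $H,V\subseteq T^2$, it is undecidable whether there is a \emph{tiling} $\tau\colon\om^2\to T$, that is, a map with $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$~\cite{Ber66}. Consider the following premises, in variables $x$, $y$, and $z_a$ for $a\in T$:
\begin{gather*}
xy\approx yx,\qquad\e\le(x\ld\p x)'\wedge(y\ld\p y)',\qquad\e\le\bigvee_{a\in T}\Bigl(z_a\wedge\bigwedge_{b\ne a}z_b'\Bigr),\\
\e\le\bigvee_{(a,b)\in H}\bigl(z_a\wedge(x\ld z_bx)\bigr),\qquad\e\le\bigvee_{(a,b)\in V}\bigl(z_a\wedge(y\ld z_by)\bigr).
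\end{gather*}
By~\eqref{eq:truth}, the second says that $x$ and $y$ map $P$ into $P$. The third says that for each $k\in P$ there is exactly one $a=:c(k)$ with $k\le z_a(k)$. The last two then say that $(c(k),c(x(k)))\in H$ and $(c(k),c(y(k)))\in V$ for all $k\in P$. So any solution yields a tiling $\tau(i,j):=c(x^iy^j(1))$.

Conversely, given a tiling $\tau$, put $c(2^i3^jm):=\tau(i,j)$ for $m$ coprime to $6$. A solution is obtained by setting $x(k):=2k$, $y(k):=3k$, and $z_a(k):=k$ if $c(k)=a$ and $z_a(k):=k-1$ otherwise. Hence these premises imply $\e\approx\p$ in $\W$ if, and only if, there is no tiling.
\end{proof}

\subsection*{Open problems}
Theorem~\ref{thm:basis} gives a starting point for the sequent calculus proposed in~\cite{GGMS24}, but we do not know of a cut-free calculus for $\W$. It would also be interesting to determine for which other complete chains the join-preserving maps have a finitely based or co-NP equational theory. Finally, traces can be encoded as SMT queries of polynomial size; we have not implemented this, and its performance in a type checker remains to be tested.

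\end{document}
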